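\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[The porous medium equation with large data: a short proof]{The porous medium equation with large data on Cartan--Hadamard manifolds: \\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grillo, Muratori and Punzo on existence and uniqueness of very weak solutions of the porous medium equation on Cartan--Hadamard manifolds, for data of either sign whose growth is tied to a lower Ricci bound. Uniqueness, previously obtained by duality, follows from an elementary maximum principle for the time primitive of $u^m-v^m$, with a power of the distance as barrier. The argument is the same in all dimensions and curvature regimes, and it covers the whole time interval at once. It also yields the known results on maximal existence time, nonexistence and blow-up.
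\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{pme}
\begin{cases}
u_t=\Delta(u^m) & \text{in } M\times(0,T),\\
u=u_0 & \text{on } M\times\{0\},
\end{cases}
\end{equation}
where $m>1$, $u^m:=|u|^{m-1}u$, and $M$ is a Cartan--Hadamard manifold, that is, a complete, simply connected manifold of nonpositive sectional curvature. The datum may change sign and may grow with the distance $\rho$ from a fixed point $o$.

In $\mathbb R^N$ the critical growth is $\rho^{2/(m-1)}$, in an averaged sense, by the work of B\'enilan, Crandall and Pierre \cite{BCP} and of Aronson and Caffarelli \cite{AC}. Grillo, Muratori and Punzo \cite{GMP} found how curvature changes this rate. If the radial Ricci curvature is at least $-C_0(1+\rho)^\gamma$ and
\begin{equation}\label{sigma}
\sigma:=\min\Big\{\frac{2-\gamma}{2},\,2\Big\},\qquad \beta:=\frac{\sigma}{m-1},
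\end{equation}
their main result gives local existence (for $\gamma<2$) and uniqueness (for $\gamma\le2$) in the class $|u|\le C(1+\rho)^\beta$. They also show that the exponent $\beta$ is optimal. Critical and more general curvature bounds were later treated in \cite{MP,GMP2}. For bounded solutions, uniqueness is equivalent to stochastic completeness \cite{GIMP}.

The long part of \cite{GMP} is uniqueness, proved by the duality method of \cite{BCP}. One solves backward problems with smoothed coefficients on balls, bounds the normal derivatives of their solutions by two successive barriers, and weighs the result against the area of large spheres. The barriers depend on the range of $\gamma$ and on whether $N=2$, and for $\gamma>-2$ the argument has to be iterated in time. The later proofs for growing data that we know of, such as those in \cite{MP,MPe}, follow the same method.

\smallskip

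Our argument is the following. If $u$ and $v$ are solutions with the same datum, then
\[
Z:=\int_0^t(u^m-v^m)\,ds\qquad\text{satisfies}\qquad Z_t=u^m-v^m,\quad \Delta Z=u-v .
\]
So, although $u$ and $v$ are only measurable, $Z_t$ and $\Delta Z$ are locally bounded functions. Moreover $Z_t=a\Delta Z$ with $0\le a\le Cq^\sigma$, where $q=(1+\rho^2)^{1/2}$. The Ricci bound gives
\begin{equation}\label{key}
\Delta q^k\le\Lambda_k\,q^{k-\sigma}\qquad\text{for every } k>0 .
\end{equation}
Hence, for large $k$ and $\lambda$, the function $\varepsilon e^{\lambda t}q^k$ is a supersolution that outgrows $Z$, and the maximum principle forces $Z=0$. There is no dual problem, boundary estimate, volume estimate, case distinction or iteration in time.

Inequality \eqref{key} also provides the supersolution needed for existence, and time primitives give strong convergence of smooth approximations. Strong convergence matters for data of changing sign, since the weak$^*$ convergence used in \cite{GMP} does not by itself identify the limit of the nonlinear term. We use no result from the theory of degenerate parabolic equations.

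\smallskip

Several ingredients are borrowed. The separable barriers \eqref{super} and \eqref{sub} are those of \cite{GMP}, and the nondegenerate approximation is classical \cite[Chapter 5]{V}. Integrating $u^m-v^m$ in time goes back to Oleinik's uniqueness proof for finite-energy solutions (see \cite[Theorem 5.3]{V}), and time integrals of $|u^m-v^m|$ are the main tool for fast diffusion in \cite{HP,GMP3}. Subtracting a small unbounded supersolution is the Phragm\'en--Lindel\"of device, known on manifolds through Khas'minskii's test \cite{Gr}. Lemma \ref{mp} is a variant of the maximum principle for strong solutions of Krylov \cite{K} and Tso \cite{T}. What we add is the reduction of the theorem to that principle, together with a direct proof of it based on the Dirichlet energy of a running maximum.

\smallskip

Section \ref{stat} fixes the setting and states the results. The main ones, Theorems \ref{exi} and \ref{uni}, are proved in Sections \ref{sec-exi} and \ref{sec-uni}. Section \ref{sec-sharp}, which is not needed for them, recovers the sharpness results of \cite{GMP}.

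\section{Preliminaries, assumptions and statements}\label{stat}

\subsection{Geometric notation and main assumption}
We write $\mu$ for the Riemannian measure and $B_R$ for the ball $\{\rho<R\}$. The symbols $\Ric_o$ and $\mathrm K_\omega$ stand for the Ricci curvature in the direction $\nabla\rho$ and the sectional curvature of a plane $\omega$ containing $\nabla\rho$. Throughout we assume:
\begin{equation}\tag{$H$}\label{H}
\begin{cases}
M \text{ is a Cartan--Hadamard manifold of dimension } N\ge2,\\
\Ric_o\ge-C_0(1+\rho)^\gamma \text{ for some } C_0>0 \text{ and } \gamma\le2 .
\end{cases}
\end{equation}
In \cite{GMP} the bound is printed as $-C_0(1+\rho^\gamma)$, which is equivalent for $\gamma\ge0$. For $\gamma<0$ it must be read as in \eqref{H}, and its authors restate it that way in \cite{GMP2}. Otherwise it would admit hyperbolic space, where the critical value is $\sigma=1$.

\subsection{Standard tools}
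Besides basic properties of Sobolev spaces, the proofs of the main results use three textbook facts.
\begin{itemize}
\item[(a)] Along each ray from $o$ one has $\partial_\rho\Delta\rho+\frac{(\Delta\rho)^2}{N-1}\le-\Ric_o$, and $\rho\Delta\rho\to N-1$ as $\rho\to0$; see \cite{P}.
\item[(b)] Let $\varphi\in C^\infty(\mathbb R)$ with $\varphi'>0$. For every datum in $C_c^\infty(B_R)$, the equation $w_t=\Delta\varphi(w)$ has a solution in $C^{2,1}(\overline B_R\times[0,T])$ vanishing on $\partial B_R$. This is \cite[Chapter V, Theorem 6.1]{LSU}, read in normal coordinates. Sub- and supersolutions of this regularity obey the classical comparison principle.
\item[(c)] If $Y$ and its distributional Laplacian are in $L^2_\loc$, then $Y\in H^1_\loc$.
\end{itemize}

\subsection{Functional setting}
Inequalities, suprema and limits of measurable functions are understood up to null sets. With $\sigma,\beta$ as in \eqref{sigma}, note that $0\le\sigma\le2$ and $m\beta-\sigma=\beta$. For $r\ge1$ set
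\[
q_r:=(r^2+\rho^2)^{1/2},\qquad \|f\|_{\infty,r}:=\sup_M\frac{|f|}{q_r^{\beta}},\qquad \ell(f):=\limsup_{\rho\to\infty}\frac{|f|}{\rho^{\beta}} .
\]
Each $q_r$ is smooth, and we write $q:=q_1$. Let $X_{\infty,\sigma}$ be the space on which these equivalent norms are finite. If $\sigma>0$ and $f\in X_{\infty,\sigma}$, then $\|f\|_{\infty,r}\downarrow\ell(f)$ as $r\to\infty$.

\subsection{Existence and uniqueness results}

\begin{den}
Given $u_0\in L^\infty_\loc(M)$, a (very weak) \emph{solution} of \eqref{pme} on $[0,T)$ is a function $u\in L^\infty_\loc(M\times[0,T))$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_M(u\,\phi_t+u^m\Delta\phi)\,d\mu\,dt+\int_Mu_0\,\phi(\cdot,0)\,d\mu=0\qquad\forall\phi\in C_c^\infty(M\times[0,T)).
\end{equation}
\end{den}

Write $\phi=\int_t^T\zeta\,ds$, with $\zeta$ ranging over the same test functions. Fubini's theorem then shows that \eqref{weak} is equivalent to
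\begin{equation}\label{int}
\Delta\int_0^tu^m\,ds=u(t)-u_0\qquad\text{in }\mathcal D'(M),\text{ for a.e. }t\in(0,T).
\end{equation}

The next two statements are Theorems 2.2 and 2.3 of \cite{GMP}.

\begin{thm}[Existence]\label{exi}
Assume \eqref{H} with $\gamma<2$. There is a constant $\underline C=\underline C(C_0,\gamma,N,m)>0$ with the following property. For $u_0\in X_{\infty,\sigma}$ put
\[
T_r:=\underline C\,\|u_0\|_{\infty,r}^{1-m},\qquad T_\infty:=\underline C\,\ell(u_0)^{1-m}\in(0,\infty].
\]
Then \eqref{pme} has a solution $u$ on $[0,T_\infty)$ such that, for every $r\ge1$,
\begin{align}
\|u(t)\|_{\infty,r}&\le(1-t/T_r)^{-\frac1{m-1}}\,\|u_0\|_{\infty,r}&&\text{for a.e. }t\in(0,T_r),\label{est1}\\
\ell(u(t))&\le(1-t/T_\infty)^{-\frac1{m-1}}\,\ell(u_0)&&\text{for a.e. }t\in(0,T_\infty).\label{est2}
\end{align}
In particular, $u$ is global if $\ell(u_0)=0$.
\end{thm}

\begin{thm}[Uniqueness]\label{uni}
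Assume \eqref{H}. Let $u$ and $v$ solve \eqref{pme} on $[0,T)$ with the same datum. If $|u|,|v|\le Lq^\beta$ in $M\times(0,T)$ for some $L>0$, then $u=v$.
\end{thm}

\subsection{Maximal existence time, nonexistence and blow-up}
Here we add a matching upper bound on curvature:
\begin{equation}\tag{$H'$}\label{Hp}
\gamma<2\text{ and, if }\gamma>-2,\quad \mathrm K_\omega\le-C_1\rho^\gamma\ \text{ outside }B_{R_1}\text{ for some }C_1,R_1>0 .
\end{equation}
The following results are Theorem 2.5, Corollary 2.6 and Theorem 2.7 of \cite{GMP}.

\begin{thm}[Maximal existence time and nonexistence]\label{max}
Assume \eqref{H} and \eqref{Hp}. Let $0\le u_0\in L^\infty_\loc(M)$ satisfy $\ell_*:=\liminf_{\rho\to\infty}\rho^{-\beta}u_0\in(0,\infty]$. If \eqref{pme} has a nonnegative solution on $[0,T)$, then
\[
T\le\overline C\,\ell_*^{1-m},\qquad \overline C=\overline C(C_1,R_1,\gamma,N,m).
\]
In particular, there is none if $\ell_*=\infty$. If $u_0\in X_{\infty,\sigma}$, the solution of Theorem \ref{exi} continues as a nonnegative solution up to a time $\tau\le\overline C\ell_*^{1-m}$ such that $\limsup_{t\uparrow\tau}\|u(t)\|_{\infty,r}=\infty$ for all $r\ge1$.
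\end{thm}

On a model manifold, with metric $d\rho^2+\psi(\rho)^2d\theta^2$, let $W_{T,\alpha}$ be the positive radial solution of
\begin{equation}\label{ell}
(m-1)T\,\Delta(W^m)=W,\qquad W(o)=\alpha>0 .
\end{equation}

\begin{thm}[Pointwise blow-up]\label{blow}
Let $M$ be a model manifold satisfying \eqref{H} and \eqref{Hp}. Let $W_{T,\alpha_0}\le u_0\le W_{T,\alpha_1}$, with $T>0$ and $0<\alpha_0<\alpha_1$. Then the corresponding solution exists on $[0,T)$ and tends to $+\infty$ a.e.\ as $t\uparrow T$, and no nonnegative solution exists on a longer interval. Moreover,
\begin{equation}\label{asy}
k_0\,T^{-\frac1{m-1}}\le\liminf_{\rho\to\infty}\rho^{-\beta}u_0\le\ell(u_0)\le k_1\,T^{-\frac1{m-1}},
\end{equation}
with positive constants $k_0=k_0(C_0,\gamma,N,m)$ and $k_1=k_1(C_1,R_1,\gamma,N,m)$.
\end{thm}

\section{Existence: proofs}\label{sec-exi}

We first prove \eqref{key}, the only consequence of the Ricci bound that we need. We then show that any positive supersolution produces a solution.

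\subsection{The Laplacian of powers of the distance}

\begin{lem}\label{lap}
For all $k>0$ and $r\ge1$,
\[
\Delta q_r^k\le\Lambda_k\,q_r^{k-\sigma},\qquad \Lambda_k:=k\big(k+N+2\sqrt{(N-1)C_0}\,\big).
\]
\end{lem}

\begin{proof}
Consider $y:=\rho\Delta\rho$ along a ray. By (a) and the inequality $\gamma+2\le4-2\sigma$,
\[
\rho\,y'\le y-\frac{y^2}{N-1}+C_0(1+\rho)^{4-2\sigma},\qquad y(0)=N-1 .
\]
At a maximum point of $y$ on $[0,R]$, either $\rho=0$ or $y'\ge0$. In both cases we have $y^2\le(N-1)\big(y+C_0(1+R)^{4-2\sigma}\big)$ there. Hence
\[
y(R)\le N-1+\sqrt{(N-1)C_0}\,(1+R)^{2-\sigma}\qquad\forall R>0 .
\]
Since $1\le q_r^{2-\sigma}$ and $(1+\rho)^{2-\sigma}\le2q_r^{2-\sigma}$, the claim follows from the identity
\begin{equation}\label{formula}
\Delta q_r^k=k\,q_r^{k-2}\Big[1+(k-2)\frac{\rho^2}{q_r^2}+y\Big].\qedhere
\end{equation}
\end{proof}

\subsection{From a supersolution to a solution}

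\begin{pro}\label{constr}
Let $T<\infty$, and let $\overline u\in C^\infty(M\times[0,T))$ satisfy $\inf\overline u>0$ and $\overline u_t\ge\Delta(\overline u^m)$. If $|u_0|\le\overline u(0)$, then \eqref{pme} has a solution on $[0,T)$ with $|u|\le\overline u$.
\end{pro}

\begin{proof}
Choose smooth odd functions $\varphi_n$ with $\varphi_n'>0$ and $\varphi_n(s)=s^m$ for $|s|\ge1/n$. Then $\varphi_n(s)\to s^m$ uniformly. By cutting off and mollifying $u_0/\overline u(0)$, choose $u_{0,n}\in C_c^\infty(B_n)$ with $|u_{0,n}|\le\overline u(0)$ and $u_{0,n}\to u_0$ in $L^1_\loc(M)$. Let $u_n$ be the solution in $B_n$ given by (b) for $\varphi_n$ and $u_{0,n}$. For large $n$ we have $\varphi_n(\pm\overline u)=\pm\overline u^m$, so $|u_n|\le\overline u$ by comparison.

Set $U_n:=\int_0^t\varphi_n(u_n)\,ds$ and $Q:=M\times(0,T)$. The functions $U_n$, $\partial_tU_n$ and $\Delta U_n=u_n-u_{0,n}$ are locally bounded in $Q$, uniformly in $n$. Let $0\le\eta\in C_c^\infty(Q)$. For $Z=U_n$ or $Z=U_n-U_j$, with $n,j$ large, integration by parts gives
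\begin{align}
\iint_Q\eta\,|\nabla Z|^2&=\iint_Q\Big(\tfrac12Z^2\Delta\eta-\eta\,Z\Delta Z\Big),\label{i1}\\
\iint_Q\eta\,Z_t\,\Delta Z&=\iint_Q\Big(\tfrac12\eta_t|\nabla Z|^2-Z_t\langle\nabla\eta,\nabla Z\rangle\Big).\label{i2}
\end{align}
By \eqref{i1}, $U_n$ is bounded in $H^1_\loc(Q)$, so by Rellich's theorem a subsequence converges in $L^2_\loc(Q)$. Take $Z=U_n-U_j$ and let $n,j\to\infty$ along it. Then \eqref{i1} gives $\nabla Z\to0$ in $L^2_\loc(Q)$, and \eqref{i2} gives $\iint_Q\eta Z_t\Delta Z\to0$. Up to an error that tends to zero in $L^1_\loc(Q)$, the product $Z_t\Delta Z$ equals
\[
(u_n^m-u_j^m)(u_n-u_j)\ge2^{1-m}|u_n-u_j|^{m+1}.
\]
So the subsequence is Cauchy in $L^{m+1}_\loc(Q)$, and a further subsequence converges a.e.\ to some $u$ with $|u|\le\overline u$. Dominated convergence in the weak formulation for $u_n$ yields \eqref{weak}.
\end{proof}

\begin{oss}\label{order}
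The maps $u_0\mapsto u_{0,n}\mapsto u_n$ preserve order. So nonnegative data give nonnegative solutions and, along a common subsequence, two ordered data give ordered solutions. This is used only in Section \ref{sec-sharp}.
\end{oss}

\subsection{Proof of the existence result}

\begin{proof}[Proof of Theorem \ref{exi}]
We may assume $A:=\|u_0\|_{\infty,r}>0$. Set $\underline C:=[(m-1)\Lambda_{m\beta}]^{-1}$ and
\begin{equation}\label{super}
\overline u:=A\,(1-t/T_r)^{-\frac1{m-1}}\,q_r^\beta .
\end{equation}
Since $m\beta-\sigma=\beta$, Lemma \ref{lap} gives
\[
\Delta(\overline u^m)\le\Lambda_{m\beta}\,A^m(1-t/T_r)^{-\frac m{m-1}}\,q_r^\beta=\overline u_t .
\]
Proposition \ref{constr} now provides a solution on $[0,T_r)$ satisfying \eqref{est1}. By Theorem \ref{uni}, whose proof does not use existence, the solutions obtained for different $r$ agree where both are defined. As $T_r\uparrow T_\infty$, they form one solution on $[0,T_\infty)$. Letting $r\to\infty$ through the integers in \eqref{est1} gives \eqref{est2}.
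\end{proof}

\section{Uniqueness: proofs}\label{sec-uni}

The maximum principle we need says that a function which increases only where it is subharmonic cannot become positive in the interior. We write $s^\pm:=\max\{\pm s,0\}$.

\begin{lem}\label{mp}
Let $B$ be a ball, $T<\infty$ and $f,g\in L^\infty(B\times(0,T))$. Let $Y(t)=Y_0+\int_0^tg\,ds$, where $Y_0\in L^\infty(B)$ and $Y_0\le0$. Suppose that, for some compact set $K\subset B$ and a.e.\ $t$,
\begin{equation}\label{hyp}
\Delta Y(t)=f(t)\ \text{ in }\mathcal D'(B),\qquad Y(t)\le0\ \text{ in }B\setminus K .
\end{equation}
If $f\ge0$ a.e.\ on $\{g>0\}$, then $Y\le0$.
\end{lem}

\begin{proof}
For $t\le0$ put $Y(t)=Y_0$ and $f(t)=g(t)=0$. For $h>0$ define
\[
g_h(t):=\frac{Y(t)-Y(t-h)}h,\qquad e_h(t):=\int_Bf(t)^-\,g_h(t)^+\,d\mu .
\]
As $h\to0$ we have $g_h\to g$ in $L^1(B\times(0,T))$. Since $f^-g^+=0$, it follows that $\int_0^Te_h\,dt\to0$.

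Fix $h$. Given $t\in(0,T)$, let $t_0\le0<t_1<\dots<t_n=t$ be the grid of step $h$ ending at $t$, and put $Y_j:=Y(t_j)$. For a.e.\ $t$, \eqref{hyp} holds at all of $t_1,\dots,t_n$. By (c), the running maxima
\[
V_0:=0,\qquad V_j:=\max\{V_{j-1},Y_j\}
\]
then belong to $H^1(B)$ and vanish outside $K$. Because $V_{j-1}\ge Y_{j-1}$, their increments satisfy
\[
0\le D_j:=V_j-V_{j-1}=(Y_j-V_{j-1})^+\le h\,g_h(t_j)^+ .
\]
On $\{D_j>0\}$ we have $V_j=Y_j$, hence $\nabla V_j=\nabla Y_j$ a.e. On $\{D_j=0\}$ we have $\nabla D_j=0$ a.e. Therefore
\[
\frac12\int_B\big(|\nabla V_j|^2-|\nabla V_{j-1}|^2\big)\le\int_B\langle\nabla V_j,\nabla D_j\rangle=\int_B\langle\nabla Y_j,\nabla D_j\rangle=-\int_Bf(t_j)D_j\le h\,e_h(t_j).
\]
Sum over $j$, and use $Y(t)^+\le V_n$ and Poincar\'e's inequality in $H^1_0(B)$. This gives
\[
\int_B\big(Y(t)^+\big)^2d\mu\le C_B\,h\sum_{0\le i\le T/h}e_h(t-ih),
\]
with $C_B$ depending only on $B$. Integrating in $t$, we obtain
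\[
\int_0^T\!\!\int_B(Y^+)^2\,d\mu\,dt\le C_B\,(T+h)\int_0^Te_h\,dt\longrightarrow0\qquad\text{as }h\to0 .\qedhere
\]
\end{proof}

We state the comparison of time primitives under one-sided hypotheses. The proof is the same, and this form is used in Section \ref{sec-sharp}.

\begin{pro}\label{comp}
Let $T<\infty$, and let $u,v\in L^\infty_\loc(M\times[0,T])$ satisfy $u\le Lq^\beta$ and $v\ge-Lq^\beta$ for some $L>0$. Set $Z:=\int_0^t(u^m-v^m)\,ds$. If $\Delta Z\in L^\infty_\loc(M\times[0,T])$ and $\Delta Z\ge u-v$, then $Z\le0$.
\end{pro}

\begin{proof}
Fix $k>m\beta$ and $\varepsilon>0$, and put
\[
\lambda:=mL^{m-1}\Lambda_k,\qquad \Phi:=\varepsilon e^{\lambda t}q^k,\qquad Y:=Z-\Phi .
\]
Then $Y(0)<0$. Since $Z\le2TL^mq^{m\beta}$, there is $R$ such that $Y\le0$ outside $B_R$ at all times.

At a.e.\ point where $Y_t>0$ we have $u^m-v^m>\lambda\Phi>0$, and so $-Lq^\beta\le v<u\le Lq^\beta$. At such a point the mean value theorem gives
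\[
\lambda\Phi<u^m-v^m\le mL^{m-1}q^\sigma(u-v)\le mL^{m-1}q^\sigma\Delta Z .
\]
Thus $\Delta Z>\Lambda_kq^{-\sigma}\Phi\ge\Delta\Phi$ by Lemma \ref{lap}, that is, $\Delta Y>0$. Lemma \ref{mp}, applied in $B_{R+1}$, shows that $Z\le\Phi$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uni}]
We may assume $T<\infty$. By \eqref{int}, the function $Z=\int_0^t(u^m-v^m)\,ds$ satisfies $\Delta Z=u-v$. Proposition \ref{comp} gives $Z\le0$, and exchanging $u$ and $v$ gives $Z=0$. Hence $u^m-v^m=Z_t=0$.
\end{proof}

\begin{oss}
The same proof gives more. Let $P\ge1$ be a $C^2$ function that tends to infinity with $\rho$ and satisfies $\Delta P\le C$ and $|\nabla P|^2\le CP$. Then $\Delta P^k\le Ck^2P^{k-1}$ for $k\ge1$. Replacing $q^\sigma$ by $P$, and $q^k$ by $P^k$ with $k>m/(m-1)$, we get uniqueness in the class $|u|\le LP^{1/(m-1)}$. For $\gamma=2$, the bound on $y$ in Lemma \ref{lap} allows the choice $P=1+\log q$. Uniqueness in this logarithmic class was left open in \cite{MP}, and was obtained in \cite{GMP2} under an additional upper bound on curvature.
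\end{oss}

\section{Maximal existence time, nonexistence and blow-up: proofs}\label{sec-sharp}

Under \eqref{Hp}, inequality \eqref{key} can be reversed.

\begin{lem}\label{low}
Assume \eqref{H} and \eqref{Hp}. For each $k>0$ there is $c_k>0$, depending only on $k,C_1,R_1,\gamma,N$, such that $\Delta q^k\ge c_k\,q^{k-\sigma}$.
\end{lem}

\begin{proof}
Nonpositive curvature gives $y=\rho\Delta\rho\ge N-1\ge1$, so the bracket in \eqref{formula} is at least $\min\{1,k\}\,y$. It therefore suffices to show that $y\ge cq^{2-\sigma}$. This is clear if $\sigma=2$ or $\rho\le2R_1$.

Let $\sigma<2$ and $R>2R_1$. For $R/2\le\rho\le R$ we have $\mathrm K_\omega\le-\kappa^2$, where $\kappa:=\frac12\sqrt{C_1}\,R^{1-\sigma}$. A nonzero normal Jacobi field $J$ along a ray, with $J(0)=0$, satisfies $|J|''\ge-\mathrm K_\omega|J|$. So $p:=|J|'/|J|=\operatorname{Hess}\rho\,(J,J)/|J|^2$ is positive, and $p'\ge\kappa^2-p^2$ on $[R/2,R]$. Hence $p(R)\ge\kappa\tanh(\kappa R/2)$. Taking the trace, $y(R)\ge\kappa R\tanh(\kappa R/2)\ge cR^{2-\sigma}$.
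\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Let $0<A<\ell_*$, and take $\delta>0$ so large that $A^mq^{m\beta}-\delta\le u_0^m$. Put $\overline C:=[(m-1)c_{m\beta}]^{-1}$, $S:=\overline CA^{1-m}$ and
\begin{equation}\label{sub}
\underline u:=(1-t/S)^{-\frac1{m-1}}\big(A^mq^{m\beta}-\delta\big)^{1/m},
\end{equation}
where the root keeps the sign. The function $\underline u^m$ is smooth, and Lemma \ref{low} gives
\[
\underline u_t\le c_{m\beta}\,A^m(1-t/S)^{-\frac m{m-1}}q^\beta\le\Delta(\underline u^m).
\]
Hence $\Delta\int_0^t\underline u^m\,ds\ge\underline u(t)-u_0$. Suppose that $u\ge0$ is a solution on $[0,T)$ with $T>S$. By \eqref{int} and Proposition \ref{comp}, applied on compact subintervals of $[0,S)$,
\begin{equation}\label{contra}
\int_0^t\underline u^m\,ds\le\int_0^tu^m\,ds\qquad\text{for }t<S .
\end{equation}
As $t\uparrow S$, the left side diverges wherever $A^mq^{m\beta}>\delta$, while the right side stays locally bounded. This contradiction shows that $T\le S$, and we let $A\uparrow\ell_*$.

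Now let $u_0\in X_{\infty,\sigma}$. Let $\tau$ be the supremum of the times up to which there is a nonnegative solution bounded in $X_{\infty,\sigma}$. Then $0<\tau\le\overline C\ell_*^{1-m}$ by Remark \ref{order} and the first part, and by uniqueness these solutions form one solution $u$ on $[0,\tau)$. Suppose that $\|u(t)\|_{\infty,r}\le L$ for a.e.\ $t<\tau$. Pick a time $t_0>\tau-\underline CL^{1-m}$ at which this bound, $u(t_0)\ge0$ and \eqref{int} hold, and restart from $u(t_0)$ by Theorem \ref{exi}. The concatenated function is nonnegative and satisfies \eqref{int} beyond $\tau$, contradicting the definition of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Put $\nu:=[(m-1)T]^{-1}$. For $V=W^m$, problem \eqref{ell} reads
\[
V(\rho)=\alpha^m+\nu\int_0^\rho\psi(s)^{1-N}\int_0^s\psi(z)^{N-1}V(z)^{1/m}\,dz\,ds .
\]
As $\psi$ is increasing and $s\mapsto s^{1/m}$ is Lipschitz on $[\alpha^m,\infty)$, Picard iteration gives a unique global solution $V\ge\alpha^m$. It is smooth on $M$ by elliptic regularity.

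Suppose that $F,G\ge0$ are radial $C^2$ functions with $\Delta F\le\nu F^{1/m}$, $\Delta G\ge\nu G^{1/m}$ and $F(o)<G(o)$. Then $F<G$ everywhere. Indeed, on any ball $B_R$ where $G-F$ is positive, it is subharmonic and hence nondecreasing in $\rho$.

We compare $V$ in this way with $F=[b(P+d)]^{m/(m-1)}$, where $P:=q^\sigma-1$, $b>0$ and $d\ge0$. We have
\[
\Delta F=\frac{mb}{m-1}\,F^{1/m}\Big[\Delta P+\frac{|\nabla P|^2}{(m-1)(P+d)}\Big].
\]
Concavity of $s\mapsto(1+s)^{\sigma/2}$ gives $P\ge\frac\sigma2q^{\sigma-2}\rho^2$, whence $|\nabla P|^2\le2\sigma P$. By Lemmas \ref{lap} and \ref{low}, the bracket lies between $c_\sigma$ and $\Lambda_\sigma+2\beta$. Taking first $d=0$ and then $d$ large, we find
\[
\frac{P}{mT(\Lambda_\sigma+2\beta)}\le W_{T,\alpha}^{m-1}\le\frac{P+d}{mTc_\sigma}.
\]
This proves \eqref{asy} and shows that $W_{T,\alpha}\in X_{\infty,\sigma}$.

The functions $w_i:=(1-t/T)^{-1/(m-1)}W_{T,\alpha_i}$, $i=0,1$, are classical solutions. Apply Proposition \ref{constr} and Remark \ref{order}, with $\overline u=w_1$, to the data $W_{T,\alpha_0}\le u_0$. By Theorem \ref{uni} the smaller solution is $w_0$. Thus $w_0\le u\le w_1$ on $[0,T)$, and $u$ blows up a.e.\ at time $T$. Finally, every nonnegative solution satisfies \eqref{contra} with $\underline u=w_0$ and $S=T$ as long as it exists, so none exists beyond $T$.
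\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D.G. Aronson, L.A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc. \textbf{280} (1983), 351--366.

\bibitem{BCP} Ph. B\'enilan, M.G. Crandall, M. Pierre, \emph{Solutions of the porous medium equation in $\mathbb R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. \textbf{33} (1984), 51--87.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{GIMP} G. Grillo, K. Ishige, M. Muratori, F. Punzo, \emph{A general nonlinear characterization of stochastic incompleteness}, arXiv:2301.07942.

\bibitem{GMP} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with large initial data on negatively curved Riemannian manifolds}, J. Math. Pures Appl. \textbf{113} (2018), 195--226. Our references are to the preprint, arXiv:1609.06498.

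\bibitem{GMP3} G. Grillo, M. Muratori, F. Punzo, \emph{Fast diffusion on noncompact manifolds: well-posedness theory and connections with semilinear elliptic equations}, arXiv:2003.12446.

\bibitem{GMP2} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with large data on Cartan-Hadamard manifolds under general curvature bounds}, arXiv:2202.08727.

\bibitem{HP} M.A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem{K} N.V. Krylov, \emph{Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation}, Siberian Math. J. \textbf{17} (1976), 226--236.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{MPe} M. Muratori, T. Petitt, \emph{An inhomogeneous porous medium equation with large data: well-posedness}, arXiv:2206.09832.

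\bibitem{MP} M. Muratori, F. Punzo, \emph{Porous medium equations on manifolds with critical negative curvature: unbounded initial data}, arXiv:1712.04862.

\bibitem{P} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{T} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985), 543--553.

\bibitem{V} J.L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
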